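\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\lnlap}{\mathcal L_{\Delta}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\Dir}{{\rm Dir}}
\newcommand{\Neu}{{\rm Neu}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\large The two-term Weyl law for the logarithmic Laplacian\\[2mm]
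with an application to the trace of the diffusion semigroup}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the second term in the asymptotics of the Dirichlet eigenvalues of the logarithmic Laplacian $\lnlap$ in a bounded set $\Omega\subset\R^N$, $N\ge2$. It is an explicit negative multiple of $|\pO|$. The expansion holds for Riesz means of every positive order when $\pO$ is Lipschitz, and for the counting function itself when $\pO$ is smooth and periodic billiard trajectories have measure zero. These are the hypotheses of the theorems of Frank--Larson and Ivrii for the Laplacian. The same law is proved for operator monotone functions of $-\Delta$ with regularly varying derivative, including fractional Laplacians and Riesz potentials. As an application, the trace of the logarithmic diffusion semigroup gives the volume of $\Omega$ at time $\frac N2$ and, after continuation, its perimeter at time $\frac{N-1}2$.
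\end{abstract}

\tableofcontents

\section{Introduction}

Let $N\ge 2$. The logarithmic Laplacian $\lnlap=\frac{d}{ds}\big|_{s=0}(-\Delta)^s$, introduced by Chen and Weth \cite{CW}, is the operator in $\R^N$ with Fourier symbol $2\ln|\xi|$. Let $\Omega$ be a bounded open set with Lipschitz boundary. Our aim is to find how the boundary enters the sequence $\lambda_1\le\lambda_2\le\dots$ of eigenvalues of
\begin{equation}\label{eig}
\lnlap u=\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega .
\end{equation}

Chen and V\'eron \cite{CV} studied the equation $\partial_tu+\lnlap u=0$ in $\R^N$. Its kernel is the Riesz kernel $\mathcal P_{\ln}(t,x)=\mathcal P_0(t)|x|^{2t-N}$, which blows up at $t=\frac N2$. From it and from the Helmholtz kernel they built a fundamental solution of $\lnlap$ for $N\geq3$; see \cite{Lee,KL} for $N\le2$. In $\Omega$ the diffusion exists for all times, and $\frac N2$ reappears as the abscissa of convergence of its trace $\sum_ke^{-t\lambda_k}$. This follows from the leading term of Weyl's law for \eqref{eig}, due to Laptev and Weth \cite{LW}; see also \cite{CV2}. To our knowledge no second term has been obtained, even in an averaged sense.

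The classical model is the Laplacian. Put
$$n=N-1,\qquad L_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+\frac d2)},\qquad W_d=L_{0,d}=\frac{|B^d|}{(2\pi)^d},$$
where $B^d$ is the unit ball of $\R^d$. Let $E_k$ be the Dirichlet (upper sign) or Neumann (lower sign) eigenvalues of $-\Delta$ in $\Omega$. Frank and Larson \cite[Theorem 1.1]{FL} proved that, for every $\gamma>0$,
\begin{equation}\label{classical}
\sum_k(\mu^2-E_k)_+^\gamma=L_{\gamma,N}|\Omega|\mu^{2\gamma+N}\mp\tfrac14L_{\gamma,n}|\pO|\mu^{2\gamma+n}+o(\mu^{2\gamma+n})\quad\text{as }\mu\to\infty .
\end{equation}
For $\gamma=0$ the sum means the number $\cN_\Dir(\mu)$ or $\cN_\Neu(\mu)$ of eigenvalues $E_k<\mu^2$. In that case \eqref{classical} is Weyl's conjecture, proved by Ivrii \cite{Iv1} (see also \cite[Chapter 1]{SV}) under the condition

\smallskip
\noindent(NP)\quad{\it $\pO$ is $C^\infty$ and the periodic billiard trajectories in $\Omega$ form a set of measure zero.}
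\smallskip

\noindent This condition holds, for instance, in convex domains with analytic boundary \cite{SV}.

We prove the analogue of both results for \eqref{eig}. For $-1<s<1$ and $\eta\in B^n$ define
\begin{equation}\label{theta}
\theta_s(\eta)=\max\{-s,0\}\arccos|\eta|+\int_0^\infty\arcsin\sqrt{\frac{1-|\eta|^2}{1+t}}\;\varrho_s(t)\,dt,\qquad
K_s=\frac1{\pi|B^n|}\int_{B^n}\theta_s\,d\eta,
\end{equation}
where
$$\varrho_0(t)=\frac1{t(\pi^2+\ln^2t)},\qquad \varrho_s(t)=\frac{s\sin\pi s}{\pi t\,(t^s+t^{-s}-2\cos\pi s)}\quad(s\ne0).$$
We shall see that $0<K_s<\frac{1-s}4$. In particular $\frac14-K_0>0$.

\begin{theorem}\label{th1}
Let $N\geq2$ and let $\Omega\subset\R^N$ be a bounded open set with Lipschitz boundary. As $\lambda\to\infty$, the eigenvalues of \eqref{eig} behave as follows.

\noindent(i) For every $\gamma>0$,
$$\frac1{\Gamma(\gamma+1)}\sum_k(\lambda-\lambda_k)_+^\gamma=\Big(\frac2N\Big)^\gamma W_N|\Omega|\,e^{\frac{N\lambda}2}-\Big(\frac2n\Big)^\gamma\Big(\frac14-K_0\Big)W_n|\pO|\,e^{\frac{n\lambda}2}+o\big(e^{\frac{n\lambda}2}\big).$$
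(ii) If {\rm(NP)} holds, then
$$\#\{k:\lambda_k<\lambda\}=W_N|\Omega|\,e^{\frac{N\lambda}2}-\Big(\frac14-K_0\Big)W_n|\pO|\,e^{\frac{n\lambda}2}+o\big(e^{\frac{n\lambda}2}\big).$$
\end{theorem}

For the diffusion equation in $\Omega$ we obtain the following.

\begin{corollary}\label{cor}
Let $\Omega$ be as in Theorem \ref{th1} and let $Z(t)=\sum_ke^{-t\lambda_k}$ for $\Re t>\frac N2$. The function $Z_1(t)=Z(t)-\frac{NW_N|\Omega|}{2t-N}$ extends holomorphically to $\Re t>\frac n2$, and
$$\lim_{t\downarrow n/2}\,(2t-n)Z_1(t)=-n\big(\tfrac14-K_0\big)W_n|\pO| .$$
Thus the spectrum of \eqref{eig} determines $|\Omega|$ and $|\pO|$, and a Lipschitz set with the spectrum of a ball is a ball. Under {\rm(NP)}, P\'olya's inequality $\lambda_k>\frac2N\ln\frac k{W_N|\Omega|}$ holds for all large $k$.
\end{corollary}

Theorem \ref{th1} is a case of a general law. Let $F$ be a nonconstant operator monotone function on $(0,\infty)$, for example the logarithm or a complete Bernstein function. We assume that, for some $s\in(-1,1)$,
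\begin{equation}\label{hyp}
F(|\xi|^2)\in L^1_{\rm loc}(\R^N),\qquad \lim_{\lambda\to\infty}\frac{F'(\lambda z)}{F'(\lambda)}=z^{s-1}\quad\text{for all }z>0 .
\end{equation}
Functions in $L^2(\Omega)$ are extended by zero, and $\widehat u$ is the unitary Fourier transform. The form $\int F(|\xi|^2)|\widehat u|^2d\xi$, on the set of $u\in L^2(\Omega)$ for which it is finite, is closed and bounded below. We write its min-max values as $F(\mu_k^2)$ and put $\cN_F(\mu)=\#\{k:\mu_k<\mu\}$. Lemma \ref{sandwich} shows that $\cN_F$ is finite, so these values are eigenvalues. For $F=\ln$ we have $\lambda_k=2\ln\mu_k$.

\begin{theorem}\label{th2}
Let $\Omega$ be as in Theorem \ref{th1} and let $F$ satisfy \eqref{hyp}. Then, as $\mu\to\infty$,
\begin{equation}\label{main}
\sum_k(\mu^2-\mu_k^2)_+^\gamma=L_{\gamma,N}|\Omega|\mu^{2\gamma+N}-\big(\tfrac14-K_s\big)L_{\gamma,n}|\pO|\mu^{2\gamma+n}+o(\mu^{2\gamma+n})
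\end{equation}
in each of the following cases: (i) $\gamma>0$; (ii) $\gamma=0$ and {\rm(NP)} holds.
\end{theorem}

So the second term depends on $F$ only through its index $s$. The table lists the main examples, with the earlier two-term results for Riesz means or counting functions that we know of.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}\hline
Operator & $F(z)$ & Index & Earlier two-term results\\ \hline
$\lnlap$ and $\ln(1-\Delta)$ & $\ln z$ and $\ln(1+z)$ & $0$ & none\\ \hline
$(-\Delta)^s$, $0<s<1$ & $z^s$ & $s$ & $\gamma=1$, $C^{1,\alpha}$ \cite{FG}; $\gamma=0$, (NP) \cite{Iv2}\\ \hline
$\sqrt{1-\Delta}$ & $\sqrt{1+z}$ & $\frac12$ & $\gamma=1$ \cite{Go}\\ \hline
$-\mathcal P_{\ln}(t,\cdot)\,\ast$, $0<t<1$ & $-z^{-t}$ & $-t$ & none\\ \hline
\end{tabular}
\end{center}

The closest earlier work concerns $(-\Delta)^s$, $s>0$. Ivrii \cite{Iv2} obtained (ii) for this operator by microlocal methods, with a coefficient expressed through a half-line spectral projector, and he posed the case of negative order as a problem. For $0<s<1$, what is new in (ii) is only the proof and the formula \eqref{theta}. Part (i), together with Lemma \ref{weights}, extends the theorem of Frank and Geisinger \cite{FG} to Lipschitz sets and to all $\gamma>0$. The corresponding heat trace was treated in \cite{BKS}. The study of general functions of $-\Delta$ is proposed in \cite{Zh}. As for the Laplacian, we do not remove (NP) when $\gamma=0$.

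Our proof pushes further the link between $\lnlap$ and the Helmholtz operator found in \cite{CV}. We enclose $\cN_F$ between the counting functions of two Helmholtz problems with positive nonlocal Robin conditions. Each Robin problem splits the eigenvalues counted by $\cN_\Neu-\cN_\Dir$ into two groups. Wave packets on $\pO$ give a lower bound for each group. The two bounds add up to the total, which is known from \eqref{classical}, so both are sharp. For this reason no analysis of glancing rays or of high tangential frequencies is needed.

Several ingredients come from earlier work. The identification of $\cN_\Neu-\cN_\Dir$ with the index of the Dirichlet-to-Neumann map is due to Friedlander \cite{Fr}. The eigenvalue distribution of that map under (NP) was found by Hassell and Ivrii \cite{HI}. The positivity of the Neumann--Dirichlet difference is exploited in \cite{FL}. The bounds $\cN_\Dir\le\cN_F\le\cN_\Neu$ for complete Bernstein functions are due to Kwa\'snicki and Wszo{\l}a \cite{KW}. Phase shifts such as $\theta_s$ were computed on the half-line by Kwa\'snicki \cite{Kw}. The beams of Section 5 are of the classical Gaussian type \cite{Ra}.

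Section 2 contains the reduction to a Robin problem and the solution of its one-dimensional model. Section 3 studies wave packets on a Lipschitz boundary. Parts (i) and (ii) of Theorem \ref{th2} are proved in Sections 4 and 5. Section 6 derives Theorem \ref{th1} and Corollary \ref{cor}.

\section{Basic properties}

Throughout, $h=\mu^{-1}\in(0,1]$, and $C,c$ are positive constants independent of $h$. For a Hermitian form $a(\cdot,\cdot)$ we write $a[u]=a(u,u)$. Its index $\ind a$ is the supremum of the dimensions of subspaces on which it is negative definite. Unlabelled norms and scalar products are those of $L^2(\pO)$.

\subsection{L\"owner's representation and the phase shift}

For $z>0$ and $t\in[0,\infty]$ let
$$a_t(z)=\frac{(1+t)(z-1)}{z+t}=z-1-\frac{(z-1)^2}{z+t},\qquad a_\infty(z)=z-1 .$$
This is a continuous nondecreasing function of $t$. By L\"owner's theorem \cite[Chapter V]{Bh}, every operator monotone function $a$ on $(0,\infty)$ with $a(1)=0$ and $a'(1)=1$ equals $a_\sigma=\int a_t\,d\sigma(t)$ for a unique probability measure $\sigma$ on $[0,\infty]$. Define $\sigma^\mu$ by
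$$a_{\sigma^\mu}(z)=\frac{F(\mu^2z)-F(\mu^2)}{\mu^2F'(\mu^2)},\qquad\text{and put}\qquad \fa_\sigma[u]=\int_{\R^N}a_\sigma(h^2|\xi|^2)|\widehat u|^2d\xi,\quad u\in L^2(\Omega).$$
Then $\cN_F(\mu)=\ind\fa_{\sigma^\mu}$. Since $F'$ is monotone, \eqref{hyp} gives
$$a_{\sigma^\mu}(z)\to\frac{z^s-1}s=a_{\sigma^*}(z),\qquad d\sigma^*=\frac{\sin\pi s}{\pi s}\,\frac{t^s\,dt}{(1+t)^2}.$$
Here and below, expressions in $s$ are extended to $s=0$ by continuity. By compactness and uniqueness, $\sigma^\mu\to\sigma^*$ weakly. Since $\sigma^*$ has no atoms, the distribution functions converge uniformly.

For an integer $\ell\ge3$, let $0=t_0^*<t^*_1<\dots<t_\ell^*=\infty$ satisfy $\sigma^*([0,t_j^*])=j/\ell$, and put
$$\sigma^-=\frac1\ell\big(2\delta_{t_0^*}+\delta_{t_1^*}+\dots+\delta_{t^*_{\ell-2}}\big),\qquad
\sigma^+=\frac1\ell\big(\delta_{t_2^*}+\dots+\delta_{t^*_{\ell-1}}+2\delta_{t^*_\ell}\big).$$
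Both measures tend weakly to $\sigma^*$ as $\ell\to\infty$. There is $\mu_0(\ell)$ such that
\begin{equation}\label{order}
\sigma^+([0,t])\le\sigma^\mu([0,t])\le\sigma^-([0,t])\quad\text{for all }t\ge0,\ \mu\ge\mu_0(\ell).
\end{equation}
In particular $a_{\sigma^-}\le a_{\sigma^\mu}\le a_{\sigma^+}$ for these $\mu$.

From now on $\sigma$ denotes a fixed probability measure of the form
$$\sigma=\sum_{j=1}^m\sigma_j\delta_{t_j},\qquad m\ge2,\quad\sigma_j>0,\quad 0\le t_1<\dots<t_m\le\infty .$$
The rational function $G_\sigma(z)=a_\sigma(z)/(z-1)=\int\frac{1+t}{z+t}\,d\sigma(t)$ decreases between its poles. Hence it has exactly $m-1$ zeros $-\tau_l$, and $t_1<\tau_1<t_2<\dots<\tau_{m-1}<t_m$. For $0<|\eta|<1$ put
$$\kappa=\sqrt{1-|\eta|^2},\qquad\alpha(t)=\arcsin\frac\kappa{\sqrt{1+t}}=\arctan\frac\kappa{\sqrt{|\eta|^2+t}},\qquad\alpha(\infty)=0,$$
\begin{equation}\label{thetasigma}
\theta_\sigma(\eta)=\sum_{j=1}^m\alpha(t_j)-\sum_{l=1}^{m-1}\alpha(\tau_l),\qquad\beta=\beta(\eta)=\kappa\cot\theta_\sigma(\eta),\qquad K_\sigma=\frac1{\pi|B^n|}\int_{B^n}\theta_\sigma\,d\eta .
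\end{equation}
Since $\alpha$ is decreasing, the interlacing gives $0<\theta_\sigma<\frac\pi2$. So $0<\beta<\infty$.

\begin{lemma}\label{phase}
As $\ell\to\infty$, $K_{\sigma^\pm}\to K_s$. Moreover $0<K_s<\frac{1-s}4$.
\end{lemma}

\begin{proof}
Let $\omega_\sigma$ be the indicator function of $\bigcup_l(t_l,\tau_l)\cup(t_m,\infty)$. Factoring $G_\sigma$ and using $G_\sigma(1)=1$, we get
$$\ln G_\sigma(z)=\int_0^\infty\Big(\frac1{z+t}-\frac1{1+t}\Big)\omega_\sigma(t)\,dt,\qquad\theta_\sigma(\eta)=-\int_0^\infty\alpha'(t)\,\omega_\sigma(t)\,dt .$$
Both kernels are integrable in $t$. Any weak-$*$ limit point $\omega$ of $\omega_{\sigma^\pm}$ in $L^\infty$ satisfies the first identity with $G_{\sigma^*}(z)=\frac{z^s-1}{s(z-1)}$ on the left. By Stieltjes inversion,
$$\omega(t)=-\frac1\pi\arg G_{\sigma^*}(-t+i0)=1-\frac1\pi\arg\frac{t^se^{i\pi s}-1}s,$$
where the last argument lies in $(0,\pi)$. Thus $\omega(0+)=\max\{-s,0\}$, $\omega'=\varrho_s$ and $\int\varrho_s\,dt=1-|s|$. An integration by parts gives $\theta_{\sigma^\pm}(\eta)\to-\int\alpha'\omega\,dt=\theta_s(\eta)$. The first claim follows by dominated convergence.

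The measure $\varrho_s\,dt$ is invariant under $t\mapsto1/t$, and $\alpha(t)+\alpha(1/t)=\frac\pi2$ when $\kappa=1$. Therefore $\theta_s(0)=\frac{(1-s)\pi}4$. Finally, $0<\theta_s(\eta)<\theta_s(0)$ for $0<|\eta|<1$.
\end{proof}

\subsection{Reduction to a Robin problem}

Let $\Omega^e=\R^N\setminus\overline\Omega$ and set
$$\tn U_O^2=h^{-1}\int_O\big(|h\nabla U|^2+|U|^2\big)dx,\qquad |f|_h=\inf\big\{\tn U_{\R^N}:U|_{\pO}=f\big\}.$$
The trace and extension theorems for Lipschitz sets give
\begin{equation}\label{trace}
\|f\|\le C|f|_h,\qquad \big|U|_{\pO}\big|_h\le C\tn U_O\quad\text{for }O=\Omega\text{ or }\Omega^e .
\end{equation}

If $t_m=\infty$, we use the following convention: any quantity multiplied by $t_m$ or $1+t_m$ is required to vanish, and the product is $0$. For $u\in L^2(\Omega)$ and $v_1,\dots,v_m\in H^1(\R^N)$ let
$$Q_\sigma[u,v]=h^{-1}\sum_j\sigma_j\int_{\R^N}\big(|h\nabla v_j|^2-|v_j|^2+(1+t_j)|u-v_j|^2\big)dx .$$
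If $t_1>0$, minimizing pointwise in Fourier variables gives
\begin{equation}\label{min}
\fa_\sigma[u]=h\min_vQ_\sigma[u,v].
\end{equation}
The minimum is attained at $v_j=(1+t_j)(t_j-h^2\Delta)^{-1}u$, and $v_m=u$ if $t_m=\infty$.

We now separate the mean of the $v_j$. Put
\begin{equation}\label{split}
w=\sum_j\sigma_jv_j,\quad v_0=u-w,\quad v_j^{\rm i}=v_j-w\quad\text{in }\Omega,\qquad v_j^{\rm e}=v_j\quad\text{in }\Omega^e,
\end{equation}
and $V=(v_0,v^{\rm i},v^{\rm e})$. In $\Omega$ we have $\sum\sigma_j(|u-v_j|^2-|v_j|^2)=|v_0|^2-|w|^2$ and $\sum\sigma_j|\nabla v_j|^2=|\nabla w|^2+\sum\sigma_j|\nabla v_j^{\rm i}|^2$. Hence
\begin{equation}\label{Q}
Q_\sigma[u,v]=q_1[w]+\cE[V],\qquad\text{where}\quad q_E[w]=h^{-1}\int_\Omega\big(|h\nabla w|^2-E|w|^2\big)dx
\end{equation}
and
$$\cE[V]=h^{-1}\!\int_\Omega\Big(|v_0|^2+\sum_j\sigma_j\big(|h\nabla v_j^{\rm i}|^2+t_j|v_0-v_j^{\rm i}|^2\big)\Big)dx+h^{-1}\!\int_{\Omega^e}\sum_j\sigma_j\big(|h\nabla v_j^{\rm e}|^2+t_j|v_j^{\rm e}|^2\big)dx .$$
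The essential point is that $\cE\geq0$.

Let $\cV$ be the space of all $V$ such that $\cE[V]<\infty$, $\sum\sigma_jv_j^{\rm i}=0$, and the boundary value of $v_j^{\rm e}-v_j^{\rm i}$ does not depend on $j$. We call this common boundary value $\tr V$. In \eqref{split} it equals $w|_{\pO}$.

Since $t_j>0$ for $j\ge2$, the quantities $\tn{v_j^{\rm i}}_\Omega$ and $\tn{v_j^{\rm e}}_{\Omega^e}$, $j\geq2$, are at most $C\cE[V]^{1/2}$. By the constraint, so is $\tn{v_1^{\rm i}}_\Omega$. By \eqref{trace}, so are $|\tr V|_h$ and the $L^2(\pO)$ norm of $v_1^{\rm e}$. Thus $(\cV,\cE)$ is a Hilbert space. Conversely, for $U\in H^1(\R^N)$ the choice
$$v_0=v_m^{\rm i}=-U,\quad v_m^{\rm e}=0,\qquad v_j^{\rm i}=\frac{\sigma_mU}{1-\sigma_m},\quad v_j^{\rm e}=\frac U{1-\sigma_m}\quad(j<m)$$
gives $V\in\cV$ with $\tr V=U|_{\pO}$ and $\cE[V]\le C\tn U^2_{\R^N}$. It follows that
\begin{equation}\label{b}
b_\sigma[f]:=\min\{\cE[V]:\tr V=f\}\qquad\text{satisfies}\qquad c|f|_h^2\le b_\sigma[f]\le C|f|_h^2 .
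\end{equation}
The minimizer $V_f$ depends linearly on $f$ and is $\cE$-orthogonal to $\ker\tr$. So $b=b_\sigma$ is a closed form in $L^2(\pO)$ with domain $H^{1/2}(\pO)$. Its self-adjoint operator $B$ satisfies $B\ge c$. We also regard $b$ as a form on $H^1(\Omega)$, through the trace.

\begin{lemma}\label{sandwich}
For $\mu\ge\mu_0(\ell)$,
$$\cN_\Dir(\mu)\le\ind(q_1+b_{\sigma^+})\le\cN_F(\mu)\le\ind(q_1+b_{\sigma^-})\le\cN_\Neu(\mu).$$
\end{lemma}

\begin{proof}
The outer inequalities hold because $b\ge0$ and $b$ vanishes on $H^1_0(\Omega)$.

Let $\sigma=\sigma^+$, so that $t_1>0$. Given $w\in H^1(\Omega)$, take $V=V_{w|_{\pO}}$ and recover $(u,v)$ from \eqref{split}. Then $v_j\in H^1(\R^N)$, and \eqref{order}, \eqref{min}, \eqref{Q} give
$$\fa_{\sigma^\mu}[u]\le\fa_{\sigma^+}[u]\le h\,(q_1+b_{\sigma^+})[w].$$
The linear map $w\mapsto u$ therefore sends each negative subspace injectively onto a negative subspace. This is the second inequality.

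For the third, let $\fa_{\sigma^\mu}$ be negative definite on a finite-dimensional space $S$. Let a subscript $\varepsilon$ denote the image of a measure under $t\mapsto\max\{t,\varepsilon\}$. As $\varepsilon\downarrow0$, $a_{\sigma^\mu_\varepsilon}$ decreases to $a_{\sigma^\mu}$, and $a_{\sigma^\mu_\varepsilon}\le2+(a_{\sigma^\mu})_+$ for $\varepsilon\le1$. By monotone convergence, $\fa_{\sigma^\mu_\varepsilon}$ is negative definite on $S$ for some $\varepsilon\in(0,t_1^*)$. For $u\in S\setminus\{0\}$, let $v$ be the minimizer in \eqref{min} for $\sigma_\varepsilon^-$, and let $w$ be given by \eqref{split}. Then
$$0>\fa_{\sigma^\mu_\varepsilon}[u]\ge\fa_{\sigma^-_\varepsilon}[u]=hQ_{\sigma^-_\varepsilon}[u,v]\ge hQ_{\sigma^-}[u,v]\ge h\,(q_1+b_{\sigma^-})[w].$$
Since $u\mapsto w$ is linear, $\dim S\le\ind(q_1+b_{\sigma^-})$.
\end{proof}

Define the nonnegative integers
$$\cD'_\sigma(\mu)=\ind(q_1+b_\sigma)-\cN_\Dir(\mu),\qquad\cD''_\sigma(\mu)=\cN_\Neu(\mu)-\ind(q_1+b_\sigma).$$
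By Lemma \ref{sandwich},
\begin{equation}\label{two}
\cN_F-\cN_\Dir\ge\cD'_{\sigma^+},\qquad\cN_\Neu-\cN_F\ge\cD''_{\sigma^-}\qquad\text{for }\mu\ge\mu_0(\ell).
\end{equation}

Let $E\in\mathbb C$ be such that $\mu^2E$ is not a Dirichlet eigenvalue. For $f\in H^{1/2}(\pO)$ let $U_f\in H^1(\Omega)$ solve $(h^2\Delta+E)U_f=0$ with trace $f$. The identity
\begin{equation}\label{T}
\langle T_EB^{1/2}f,B^{1/2}g\rangle=q_E(U_f,U),\qquad U\in H^1(\Omega),\ U|_{\pO}=g,
\end{equation}
defines a bounded operator $T_E$ on $L^2(\pO)$. It is the Dirichlet-to-Neumann map multiplied on both sides by $B^{-1/2}$. It depends holomorphically on $E$ and is self-adjoint for real $E$. Taking $U=U_f$ shows that $\Im T_E\le0$ when $\Im E\ge0$. Hence
\begin{equation}\label{res}
\|(T_E-\zeta)^{-1}\|\le(\Im\zeta)^{-1}\qquad\text{for }\Im E\ge0,\ \Im\zeta>0 .
\end{equation}
For $E>0$ and $\tau\geq0$, the decomposition $H^1(\Omega)=H_0^1(\Omega)\oplus\{U_f\}$ is orthogonal for $q_E+\tau b$. Therefore
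\begin{equation}\label{index}
\ind(q_E+\tau b)=\cN_\Dir(\mu\sqrt E)+\rank{\bf 1}_{(-\infty,-\tau)}(T_E).
\end{equation}
For $\tau=0$ the left-hand side is $\cN_\Neu(\mu\sqrt E)$.

\subsection{The model on the line}

Let $Q^\eta$, $q^\eta$, $\cE^\eta$ be the forms in \eqref{Q} for the half-line $\{r>0\}\subset\R$ in place of $\Omega$, with $h=1$ and with each $|h\nabla v|^2$ replaced by $|v'|^2+|\eta|^2|v|^2$. Admissible $V$ and $\tr V\in\mathbb C$ are defined as for $\cV$.

\begin{lemma}\label{model}
Let $0<|\eta|<1$. There is an admissible $V^\eta$ with $\tr V^\eta=1$, whose components are linear combinations of decaying exponentials, such that
$$\cE^\eta(V^\eta,\widetilde V)=\beta(\eta)\,\overline{\tr\widetilde V}\qquad\text{for every compactly supported admissible }\widetilde V .$$
\end{lemma}

\begin{proof}
Let $p_j=\sqrt{|\eta|^2+t_j}$ for finite $t_j$, and $\tilde p_l=\sqrt{|\eta|^2+\tau_l}$. Expand in partial fractions
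$$R(x)=\frac{\prod_{t_j<\infty}(x-p_j)}{(x^2+\kappa^2)\prod_l(x-\tilde p_l)}=\sum_p\frac{c_p}{x-p},\qquad p\in\{\pm i\kappa,\tilde p_1,\dots,\tilde p_{m-1}\}.$$
For $r>0$ set
$$u(r)=\sum_pc_pe^{-pr},\qquad v_j(r)=\sum_p\frac{(1+t_j)c_p}{p_j^2-p^2}\,e^{-pr}\quad(t_j<\infty).$$
For $r<0$ set $u=0$ and $v_j(r)=v_j(0+)e^{p_jr}$. Since $v_j'(0+)-p_jv_j(0)=-(1+t_j)R(p_j)=0$, the function $v_j$ is $C^1$, and
\begin{equation}\label{ode}
-v_j''-\kappa^2v_j=(1+t_j)(u-v_j)\quad\text{on }\R .
\end{equation}
If $t_m=\infty$ set $v_m=u$. In this case $R(x)=O(x^{-2})$ at infinity, so $u(0+)=\sum c_p=0$.

For $r>0$ we have $w=\sum_j\sigma_jv_j=\sum_pc_pG_\sigma(|\eta|^2-p^2)e^{-pr}$. As $G_\sigma(-\tau_l)=0$ and $G_\sigma(1)=1$, only the terms $p=\pm i\kappa$ survive. These two terms are the same in $u$, $v_j$ and $w$. So the components of the vector $V$ given by \eqref{split} are combinations of decaying exponentials. Moreover,
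$$c_{-i\kappa}=\overline{c_{i\kappa}}=\pm\frac1{2i\kappa}\,\frac{\prod(p_j+i\kappa)}{\prod(\tilde p_l+i\kappa)} ,$$
and \eqref{thetasigma} shows that $w$ is a nonzero multiple of $\sin(\kappa r+\theta_\sigma)$. We divide all these functions by $w(0)$ and call the resulting vector $V^\eta$. Then $\tr V^\eta=w(0)=1$ and $w'(0)=\beta$.

Given $\widetilde V$, choose a compactly supported $\tilde w\in H^1(0,\infty)$ with $\tilde w(0)=\tr\widetilde V$, and recover $(\tilde u,\tilde v)$ from \eqref{split}. We integrate by parts, using \eqref{ode} and, if $t_m=\infty$, the condition $\tilde u(0)=0$. This gives
$$Q^\eta\big((u,v),(\tilde u,\tilde v)\big)=\sum_j\sigma_j\int_0^\infty(-v_j''-\kappa^2v_j)\,\overline{\tilde u}\,dr=\int_0^\infty(-w''-\kappa^2w)\,\overline{\tilde u}\,dr=0 .$$
By \eqref{Q}, $\cE^\eta(V^\eta,\widetilde V)=-q^\eta(w,\tilde w)=w'(0)\overline{\tilde w(0)}$.
\end{proof}

\section{Wave packets on the boundary}

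\subsection{Approximate eigenfunctions}

Cover $\pO$ by finitely many patches. In a suitable orthonormal frame, each patch is a Lipschitz graph $x_N=\varphi(x')$ with $\Omega$ below it. Split $\pO$ into disjoint Borel sets $S_i$, each contained in its own patch. A point $y\in S_i$ is called \emph{regular} if $y'$ is a Lebesgue point of $\nabla\varphi$. Almost every point is regular. At such a point, $\nabla\varphi(y')$ defines the tangent space $\Pi_y$ and the outer unit normal $\nu$. For $Y\in\Pi_y$ and $r\in\R$ put
$$\Theta(Y,r)=x+\big(\varphi(x')-\varphi(y')-\nabla\varphi(y')\cdot(x'-y')\big)e_N,\qquad x=y+Y-hr\nu .$$
As a function of $x$ near $y$, this map is bi-Lipschitz and volume preserving. It sends $\{r>0\}$ into $\Omega$ and $\{r<0\}$ into $\Omega^e$. Its differential differs from the identity by $O(|\nabla\varphi(x')-\nabla\varphi(y')|)$.

Let $\mathcal B$ be the set of $\rho=(y,\eta)$ with $y$ regular, $\eta\in\Pi_y$ and $0<|\eta|<1$. It carries the measure $d\rho=dS(y)\,d\eta$. Let $\chi$ be an even smooth cutoff with small support, equal to $1$ near $0$. For $A$ in the Schwartz space $\mathcal S(\Pi_y)$, the \emph{packet} $\Psi=\Psi[\rho,A]$ is the function on $\pO$, supported near $y$, given by
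$$\Psi(\Theta(Y,0))=\psi(Y):=h^{-n/4}e^{i\eta\cdot Y/h}A(Y/\sqrt h)\,\chi(|Y|).$$
As $h\to0$, $\|\Psi\|\to\|A\|_{L^2(\Pi_y)}$. Packets at different points of $\mathcal B$ are asymptotically orthogonal: use the decay of $A$ if the base points differ, and the Riemann--Lebesgue lemma otherwise. Below, $o(1)$ for functions on $\pO$ refers to the $L^2$ norm.

\begin{lemma}\label{packet}
Let $\Psi=\Psi[\rho,A]$ and $\beta=\beta(\eta)$. As $h\to0$:

\noindent(i) $B^{\pm1/2}\Psi=\beta^{\pm1/2}\Psi+o(1)$.

\noindent(ii) If $\Im E>0$, $\Im\zeta>0$ and $p=\sqrt{|\eta|^2-E}$ with $\Re p>0$, then
$$(T_E-\zeta)^{-1}\Psi=(p/\beta-\zeta)^{-1}\Psi+o(1).$$
\end{lemma}

\begin{proof}
{\it Step 1.} Define $V_h\in\cV$ by $V_h\circ\Theta=\psi(Y)\chi(hr)V^\eta(r)$, so that $\tr V_h=\Psi$. We claim that
\begin{equation}\label{weak}
\big|\cE(V_h,\widetilde V)-\beta\langle\Psi,\tr\widetilde V\rangle\big|\le o(1)\,\cE[\widetilde V]^{1/2}\quad\text{uniformly in }\widetilde V\in\cV .
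\end{equation}
Let $\cE[\widetilde V]\le1$, and use the coordinates $(Y,r)$, in which $h^{-1}dx=dY\,dr$. We work on the cylinder defined by the cutoffs. There, the gradient terms of $\cE[\widetilde V]$ are bounded in $L^2(dY\,dr)$. The boundary values of $\tilde v^{\rm i}_j,\tilde v_j^{\rm e}$ are bounded in $L^2(dY)$. All components of $\widetilde V$ are bounded in $L^2(e^{-c|r|}dY\,dr)$ for each $c>0$; for $\tilde v_1^{\rm e}$ this follows by integrating $\partial_r\tilde v_1^{\rm e}$ from $r=0$. We make three changes in the left-hand side of \eqref{weak}.

First, we replace the differential of the flattening map by the identity, and $dS$ by $dY$. By the Cauchy--Schwarz inequality, the square of the error is at most
$$C I_h(0)+C\int_\R e^{-c|r|}I_h(r)\,dr,\qquad I_h(r)=\int\frac{|\nabla\varphi(y'+Y'-hr\nu')-\nabla\varphi(y')|^2}{h^{n/2}\,(1+|Y|/\sqrt h)^{2N}}\,dY .$$
The functions $I_h$ are uniformly bounded, and tend to $0$ pointwise because $y$ is regular. So this error is $o(1)$.

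Second, we integrate by parts in $Y$ and replace $-h^2\Delta_Y\psi$ by $|\eta|^2\psi$. The difference is $O(\sqrt h)$ in $L^2(dY)$, and so is the error.

Third, we move the factor $\chi(hr)$ from $V_h$ to $\widetilde V$, at a cost $O(h)$.

What remains is
$$\int\psi(Y)\Big(\cE^\eta\big(V^\eta,\chi(h\,\cdot)\widetilde V(Y,\cdot)\big)-\beta\,\overline{\tr\widetilde V(Y)}\Big)dY,$$
which vanishes by Lemma \ref{model}. This proves \eqref{weak}.

{\it Step 2: proof of (i).} Since $V_h-V_\Psi\in\ker\tr$, we have $b(\Psi,g)=\cE(V_h,V_g)$. So \eqref{weak} gives $\|(B^{1/2}-\beta B^{-1/2})\Psi\|\to0$. For $x\ge c$, both $|x^{1/2}-\beta^{1/2}|$ and $|x^{-1/2}-\beta^{-1/2}|$ are at most $C|x^{1/2}-\beta x^{-1/2}|$. The spectral theorem yields (i).

{\it Step 3: proof of (ii).} Define $U_h\in H^1(\Omega)$ by $U_h\circ\Theta=\psi(Y)\chi(hr)e^{-pr}$. The three changes of Step 1 give
$$|q_E(U_h,U)-p\langle\Psi,U\rangle|\le o(1)\tn U_\Omega\quad\text{for all }U\in H^1(\Omega).$$
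Since $\Im E>0$, we have $|q_E[U]|\ge c\tn U^2_\Omega$. Taking $U=U_h-U_\Psi\in H_0^1(\Omega)$ shows that $\tn{U_h-U_\Psi}_\Omega\to0$. Hence the last display holds with $U_\Psi$ in place of $U_h$. By \eqref{b} and \eqref{T}, this means that $T_EB^{1/2}\Psi=pB^{-1/2}\Psi+o(1)$. By (i),
$$(T_E-\zeta)B^{1/2}\Psi=(p/\beta-\zeta)\beta^{1/2}\Psi+o(1).$$
Now apply \eqref{res} and use (i) again.
\end{proof}

\subsection{A lower bound for spectral projections}

Fix $A_*\in C_c^\infty(\R^n)$ with $\|A_*\|_{L^2}=1$, and let $J=\sqrt{1+|\nabla\varphi|^2}$. For $\rho\in\mathcal B$ let $\Psi_\rho=\Psi[\rho,A]$ with $A(Y)=J(y')^{-1/2}A_*(Y')$. Then $\|A\|_{L^2(\Pi_y)}=1$.

\begin{lemma}\label{fatou}
Let $h\to0$ along a sequence, and let $\mathfrak m_h$ be probability measures on the set of real $E$ for which $T_E$ is defined. Assume that for almost every $\rho\in\mathcal B$ there is a probability measure $\mathsf P_\rho$ on $\R$ such that
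$$\int\langle(T_E-\zeta)^{-1}\Psi_\rho,\Psi_\rho\rangle\,d\mathfrak m_h(E)\to\int\frac{d\mathsf P_\rho(x)}{x-\zeta}\qquad\text{for all }\Im\zeta>0 .$$
Then, for every open $I\subset\R$,
$$\liminf\,h^n\!\int\rank{\bf 1}_I(T_E)\,d\mathfrak m_h(E)\ge(2\pi)^{-n}\int_{\mathcal B}\mathsf P_\rho(I)\,d\rho .$$
\end{lemma}

\begin{proof}
For $y\in S_i$, define $\xi\in\R^n$ by $\eta\cdot Y=\xi\cdot Y'$ for all $Y\in\Pi_y$. Then $d\rho=dy'\,d\xi$. Put
$$\widetilde\Psi_\rho(x)={\bf 1}_{S_i}(x)\,J(x')^{-1/2}h^{-n/4}e^{i\xi\cdot(x'-y')/h}A_*\big((x'-y')/\sqrt h\big).$$
If $y$ is also a density point of $S_i$, then $\|\widetilde\Psi_\rho-\Psi_\rho\|\to0$. Plancherel's theorem in $\xi$, followed by integration in $y'$ and summation over $i$, gives
$$(2\pi h)^{-n}\int_{\mathcal B}|\langle g,\widetilde\Psi_\rho\rangle|^2d\rho\le\|g\|^2\qquad\text{for all }g\in L^2(\pO).$$
Summing over an orthonormal basis of the range of ${\bf 1}_I(T_E)$, we get
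$$h^n\rank{\bf 1}_I(T_E)\ge(2\pi)^{-n}\int_{\mathcal B}\|{\bf 1}_I(T_E)\widetilde\Psi_\rho\|^2d\rho .$$
Convergence of Stieltjes transforms implies weak convergence of the averaged spectral measures. As $I$ is open, $\liminf\int\|{\bf 1}_I(T_E)\widetilde\Psi_\rho\|^2d\mathfrak m_h\ge\mathsf P_\rho(I)$ for almost every $\rho$. Fatou's lemma concludes the proof.
\end{proof}

The limits that occur below are built from the Cauchy laws $\mathsf C_d$, $d>0$, with density $\frac d{\pi(x^2+d^2)}$. They satisfy
\begin{equation}\label{cauchy}
\int\frac{d\mathsf C_d(x)}{x-\zeta}=\frac1{-id-\zeta},\qquad
\mathsf C_{\kappa/\beta}\big((-\infty,-1)\big)=\frac{\theta_\sigma}\pi,\qquad\mathsf C_{\kappa/\beta}\big((-1,0)\big)=\frac12-\frac{\theta_\sigma}\pi,
\end{equation}
for $\Im\zeta>0$, because $\kappa/\beta=\tan\theta_\sigma$.

\section{Riesz means in Lipschitz sets}

\begin{proposition}\label{average}
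Let $\varpi\ge0$ be continuous on $(0,1)$. Then
\begin{align*}
\liminf_{\mu\to\infty}\mu^{-n}\int_0^1\varpi(x)\cD'_\sigma(\mu x)\,dx&\ge K_\sigma W_n|\pO|\int_0^1\varpi(x)x^ndx,\\
\liminf_{\mu\to\infty}\mu^{-n}\int_0^1\varpi(x)\cD''_\sigma(\mu x)\,dx&\ge\big(\tfrac12-K_\sigma\big)W_n|\pO|\int_0^1\varpi(x)x^ndx .
\end{align*}
The same inequalities hold when the integrals on the left are restricted to $\mu x\ge\mu_0$, for any fixed $\mu_0$.
\end{proposition}

\begin{proof}
{\it Step 1: averaging in $E$.} Fix $\rho\in\mathcal B$ and $\Im\zeta>0$. By \eqref{res}, the functions $E\mapsto\langle(T_E-\zeta)^{-1}\Psi_\rho,\Psi_\rho\rangle$ are holomorphic and uniformly bounded in $\Im E>0$. They are continuous up to the real axis outside a discrete set, so they are the Poisson integrals of their real values. By Lemma \ref{packet}(ii) they converge pointwise in $\Im E>0$ to $(\beta^{-1}\sqrt{|\eta|^2-E}-\zeta)^{-1}$. Poisson kernels span a dense subspace of $L^1(\R)$, so the boundary values converge weak-$*$ in $L^\infty(\R)$. For $E>1$ the boundary value of the square root is $-i\sqrt{E-|\eta|^2}$. Thus Lemma \ref{fatou} applies to the uniform measure on $(1,1+\delta)$, with
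$$\mathsf P_\rho=\frac1\delta\int_1^{1+\delta}\mathsf C_{\sqrt{E-|\eta|^2}/\beta}\,dE .$$

{\it Step 2: change of frequency.} Let $1<E<1+\delta$, and let $\hat q_1,\hat b$ be the forms $q_1,b$ with $h/\sqrt E$ in place of $h$. Then $\sqrt E\,\hat q_1=q_E$. The gradient terms of $\cE$ are multiplied by $E^{-1/2}$ and the others by $E^{1/2}$, so $b\le\sqrt E\,\hat b\le(1+\delta)b$. By \eqref{index}, for almost every such $E$,
$$\cD'_\sigma(\mu\sqrt E)\ge\rank{\bf 1}_{(-\infty,-1-\delta)}(T_E),\qquad\cD''_\sigma(\mu\sqrt E)\ge\rank{\bf 1}_{(-1,0)}(T_E).$$
Step 1, \eqref{cauchy} and dominated convergence now give
\begin{equation}\label{window}
\liminf_{\mu\to\infty}\frac{\mu^{-n}}\delta\int_1^{1+\delta}\cD'_\sigma(\mu\sqrt E)\,dE\ge K_\sigma W_n|\pO|-\varepsilon(\delta),\qquad\lim_{\delta\to0}\varepsilon(\delta)=0,
\end{equation}
and the same for $\cD''_\sigma$ with $\frac12-K_\sigma$.

{\it Step 3.} Cover a compact subinterval of $(0,1)$ by consecutive intervals $(x_i,x_i\sqrt{1+\delta})$. Apply \eqref{window} with $\mu x_i$ in place of $\mu$, and sum over $i$ with the weight $\varpi$. As $\delta\to0$, the resulting Riemann sums converge to the claimed right-hand sides, integrated over that subinterval. Since the integrands are nonnegative, we may let the subinterval increase to $(0,1)$.
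\end{proof}

\noindent{\it Proof of Theorem \ref{th2}(i).} Let $\varpi(x)=2\gamma x(1-x^2)^{\gamma-1}$, and for a counting function $\cN$ put
$$M[\cN]=\mu^{-n}\int_0^1\varpi(x)\cN(\mu x)\,dx .$$
The left-hand side of \eqref{main} is $\mu^{2\gamma+n}M[\cN_F]$, and $W_n\int_0^1\varpi\,x^ndx=L_{\gamma,n}$. The range $\mu x\le\mu_0(\ell)$ contributes $o(1)$ to $M$. We combine \eqref{two} with Proposition \ref{average}, and let $\ell\to\infty$ using Lemma \ref{phase}. This yields
$$\liminf_{\mu\to\infty}M[\cN_F-\cN_\Dir]\ge K_sL_{\gamma,n}|\pO|,\qquad\liminf_{\mu\to\infty}M[\cN_\Neu-\cN_F]\ge\big(\tfrac12-K_s\big)L_{\gamma,n}|\pO| .$$
By \eqref{classical}, the sum of these two quantities tends to $\frac12L_{\gamma,n}|\pO|$. Hence each converges to its lower bound. Adding \eqref{classical} for the Dirichlet problem gives \eqref{main}.\hfill$\Box$

\section{The counting function in smooth sets}

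In this section $\pO$ is $C^\infty$, so every boundary point is regular. We take $E=1$ and write $T=T_1$. We assume that $\mu^2$ is not a Dirichlet eigenvalue.

\subsection{Beams along billiard trajectories}

For $\rho=(y,\eta)\in\mathcal B$ let $\mathbf e=\eta-\kappa\nu(y)$, and let $\bar y=y+L\mathbf e$, $L>0$, be the first point at which this ray returns to $\pO$. If $\bar\kappa:=\mathbf e\cdot\nu(\bar y)>0$, the billiard map sends $\rho$ to $\bar\rho=(\bar y,\bar\eta)$, where $\bar\eta=\mathbf e-\bar\kappa\nu(\bar y)$. It is classical that this map is defined almost everywhere and preserves $d\rho$ \cite{CFS,SV}. So, for almost every $\rho$, all iterates are defined and lie in $\mathcal B$. Condition (NP) says that the periodic points form a null set.

\begin{lemma}\label{beam}
Let $\rho,\bar\rho\in\mathcal B$ be as above, $\beta=\beta(\eta)$, $\bar\beta=\beta(\bar\eta)$ and $A\in\mathcal S(\Pi_y)$. There are $\bar A\in\mathcal S(\Pi_{\bar y})$, with $\bar\kappa\|\bar A\|_{L^2}^2=\kappa\|A\|_{L^2}^2$, and $g_h\in L^2(\pO)$ such that, with $\Psi=\Psi[\rho,A]$ and $\bar\Psi=e^{iL/h}\Psi[\bar\rho,\bar A]$,
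$$g_h=\beta^{1/2}\Psi+\bar\beta^{1/2}\bar\Psi+o(1),\qquad Tg_h=-i\kappa\beta^{-1/2}\Psi+i\bar\kappa\bar\beta^{-1/2}\bar\Psi+o(1).$$
(In this lemma and its proof, bars label the second endpoint.)
\end{lemma}

\begin{proof}
{\it Step 1: an approximate solution.} Write $x=y+l\mathbf e+x^\perp$, with $x^\perp\in\mathbf e^\perp$. Let $\Phi(l,\cdot)$ solve the Schr\"odinger equation $2i\partial_l\Phi+\Delta\Phi=0$ on $\mathbf e^\perp$, with a Schwartz initial value to be chosen. Let $\chi_0\in C_c^\infty(\R^N)$ equal $1$ near the chord $[y,\bar y]$ and be supported close to it. By transversality, we can arrange that $|x^\perp|\ge c$ on $\overline\Omega\cap\operatorname{supp}\nabla\chi_0$. Put
$$U^0(x)=h^{-n/4}e^{il/h}\,\Phi(l,x^\perp/\sqrt h)\,\chi_0(x).$$
Derivatives of $\chi_0$ contribute $O(h^\infty)$ on $\overline\Omega$. Apart from them, $(h^2\Delta+1)U^0=h^2h^{-n/4}e^{il/h}\chi_0\,\partial_l^2\Phi$. Thus
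\begin{equation}\label{U0}
\|(h^2\Delta+1)U^0\|_{L^2(\Omega)}=O(h^2),\qquad\|h\nabla U^0-i\mathbf e\,U^0\|_{L^2(\pO)}=O(\sqrt h).
\end{equation}

{\it Step 2: its boundary values.} The support of $\chi_0$ meets $\pO$ only near $y$ and $\bar y$. Near $y$ we have $\Theta(Y,0)=y+Y+P(Y)e_N+O(|Y|^3)$ for a real quadratic form $P$. Let $\pi_{\mathbf e}:\Pi_y\to\mathbf e^\perp$ be the orthogonal projection; it is an isomorphism with Jacobian $\kappa$. At the point $\Theta(Y,0)$, with $Y=\sqrt h\,X$,
$$\frac lh=\frac{\eta\cdot Y}h+(\mathbf e\cdot e_N)P(X)+O(\sqrt h|X|^3),\qquad\frac{x^\perp}{\sqrt h}=\pi_{\mathbf e}X+O(\sqrt h|X|^2),\qquad|x^\perp|\ge c|Y| .$$
Choose $\Phi(0,\cdot)$ so that $A(X)=e^{i(\mathbf e\cdot e_N)P(X)}\Phi(0,\pi_{\mathbf e}X)$. Then $U^0=\Psi+o(1)$ near $y$, and $\kappa\|A\|^2_{L^2}=\|\Phi(0,\cdot)\|^2_{L^2}$. The same computation at $\bar y$, with $\Phi(L,\cdot)$, defines $\bar A$ and gives $U^0=\bar\Psi+o(1)$ near $\bar y$. The relation between the norms follows from the conservation of $\|\Phi(l,\cdot)\|_{L^2}$.

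Let $\nabla_{\!\partial}$ be the tangential gradient. Near $y$, both $U^0$ and $\Psi$ satisfy $(h\nabla_{\!\partial}-i\eta)(\cdot)=o(1)$, by \eqref{U0} and by the definition of $\Psi$. The same is true at $\bar y$. Hence, with $\|f\|_{1,h}=\|f\|+\|h\nabla_{\!\partial}f\|$,
\begin{equation}\label{data}
\|U^0-\Psi-\bar\Psi\|_{1,h}\to0,\qquad h\partial_\nu U^0=-i\kappa\Psi+i\bar\kappa\bar\Psi+o(1).
\end{equation}

{\it Step 3: an exact solution.} Let $O\supset\overline\Omega$ be a ball and $H=-h^2\Delta-1$. For $\phi\in C_c^\infty(O)$,
$$\|h\nabla\phi\|_{L^2}^2=\Re\big(H\phi,\,x\cdot\nabla\phi+\tfrac N2\phi\big)_{L^2},\qquad\|h\nabla\phi\|_{L^2}^2-\|\phi\|_{L^2}^2=(H\phi,\phi)_{L^2}.$$
These identities imply $\|\phi\|_{L^2}\le Ch^{-1}\|H\phi\|_{L^2}$. By the Hahn--Banach theorem and \eqref{U0}, there is $U^1\in L^2(O)$ with $HU^1={\bf 1}_\Omega HU^0$ and $\|U^1\|_{L^2(O)}=O(h)$. By interior regularity, $h\nabla U^1$ and $h^2\nabla^2U^1$ are also $O(h)$ in $L^2(\Omega)$. By \eqref{trace}, $U^1$ and $h\nabla U^1$ are $O(\sqrt h)$ in $L^2(\pO)$. So $U=U^0-U^1\in H^2(\Omega)$ solves $HU=0$ and still satisfies \eqref{data}.

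Put $g_h=B^{1/2}(U|_{\pO})$. Green's formula and \eqref{T} give $Tg_h=B^{-1/2}(h\partial_\nu U)$. Extending a function $f$ along the normals, with a cutoff at distance $h$, shows that $\|B^{1/2}f\|\le C|f|_h\le C\|f\|_{1,h}$. Also $\|B^{-1/2}\|\le C$. The lemma now follows from \eqref{data} and Lemma \ref{packet}(i).
\end{proof}

\subsection{The Cauchy distribution}

\begin{proposition}\label{sharp}
Assume {\rm(NP)}. For almost every $\rho\in\mathcal B$ and all $\Im\zeta>0$,
$$\lim_{h\to0}\,\langle(T-\zeta)^{-1}\Psi_\rho,\Psi_\rho\rangle=\frac1{-i\kappa/\beta-\zeta}.$$
\end{proposition}

\begin{proof}
For almost every $\rho=\rho_0$, the iterates $\rho_j=(y_j,\eta_j)$ are defined and lie in $\mathcal B$, and $\rho_j\ne\rho_0$ for $j\ge1$. By Poincar\'e's recurrence theorem we may also assume that $|\eta_j|$ belongs to a fixed compact subset of $(0,1)$ for infinitely many $j$. Fix such a $\rho$. Write $\kappa_j,\beta_j$ for the values at $\rho_j$, and put $d_j=\kappa_j/\beta_j$.

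Apply Lemma \ref{beam} successively, starting from $\Psi_0=\Psi_\rho$. We obtain packets $\Psi_j$ at $\rho_j$, up to unimodular factors. The functions $X_j=\beta_j^{1/2}\Psi_j$ satisfy $\|X_j\|^2\to\kappa_0/d_j$. We also obtain functions $g_j$ with
$$g_j=X_j+X_{j+1}+o(1),\qquad(T-\zeta)g_j=-(id_j+\zeta)X_j+(id_{j+1}-\zeta)X_{j+1}+o(1).$$
Define
$$c_0=\frac{-1}{id_0+\zeta},\qquad c_j=c_{j-1}\,\frac{id_j-\zeta}{id_j+\zeta}.$$
For fixed $M$ the following sum telescopes:
$$(T-\zeta)\sum_{j<M}c_jg_j=X_0+c_{M-1}(id_M-\zeta)X_M+o(1).$$
We apply $(T-\zeta)^{-1}$ and take the scalar product with $X_0$. Since $\langle X_j,X_0\rangle\to0$ for $j\ge1$, \eqref{res} gives
$$\limsup_{h\to0}\big|\langle(T-\zeta)^{-1}\Psi_\rho,\Psi_\rho\rangle-c_0\big|\le\frac{|c_{M-1}|\,|id_M-\zeta|}{\Im\zeta}\Big(\frac{d_0}{d_M}\Big)^{1/2}.$$
Every factor $(id_j-\zeta)/(id_j+\zeta)$ has modulus less than $1$. Along the recurrent indices, $d_j$ stays in a compact subset of $(0,\infty)$, so these moduli stay bounded away from $1$. Thus $c_j\to0$, and the right-hand side tends to $0$ as $M\to\infty$ along the recurrent indices.
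\end{proof}

\noindent{\it Proof of Theorem \ref{th2}(ii).} Let $\mu\to\infty$ with $\mu^2$ outside the Dirichlet spectrum. By \eqref{index},
$$\cD'_\sigma(\mu)=\rank{\bf 1}_{(-\infty,-1)}(T),\qquad\cD''_\sigma(\mu)\ge\rank{\bf 1}_{(-1,0)}(T).$$
By Proposition \ref{sharp}, Lemma \ref{fatou} applies with $\mathfrak m_h=\delta_1$ and $\mathsf P_\rho=\mathsf C_{\kappa/\beta}$. We use it for $\sigma^\pm$, together with \eqref{cauchy} and \eqref{two}, and let $\ell\to\infty$. This gives
$$\liminf\mu^{-n}(\cN_F-\cN_\Dir)\ge K_sW_n|\pO|,\qquad\liminf\mu^{-n}(\cN_\Neu-\cN_F)\ge\big(\tfrac12-K_s\big)W_n|\pO| .$$
By Ivrii's theorem, which is \eqref{classical} with $\gamma=0$, the sum of these two quantities tends to $\frac12W_n|\pO|$. So both converge to their lower bounds, and \eqref{main} follows from the Dirichlet case of \eqref{classical}. Since $\cN_F$ is left-continuous and the excluded values of $\mu$ form a discrete set, \eqref{main} holds as $\mu\to\infty$ without restriction.\hfill$\Box$

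\section{The logarithmic Laplacian and its diffusion semigroup}

Let $\Omega$ be Lipschitz again, and put $S(E)=\sum_k(E-\mu_k^2)_+$. By Theorem \ref{th2}(i),
\begin{equation}\label{S}
S(E)=L_{1,N}|\Omega|E^{1+\frac N2}+E^{1+\frac n2}\,\Xi(E),\qquad\lim_{E\to\infty}\Xi(E)=-\big(\tfrac14-K_s\big)L_{1,n}|\pO| .
\end{equation}
The function $\Xi$ is bounded on $(0,\infty)$, because $S$ vanishes near $0$.

\begin{lemma}\label{weights}
Let $\gamma>0$ and $g(x)=(1-x)_+^\gamma\,g_0(x)$, where $g_0$ is smooth on $(0,\infty)$. Assume that $g''(x)=O(x^{-9/4})$ as $x\to0$, and put $I_d=\frac d2\int_0^1g(x)x^{\frac d2-1}dx$. Then
$$\sum_kg(\mu_k^2/\mu^2)=I_NW_N|\Omega|\mu^N-\big(\tfrac14-K_s\big)I_nW_n|\pO|\mu^n+o(\mu^n).$$
\end{lemma}

\begin{proof}
The formula is linear in $g$. By \eqref{main} it holds for $(1-x)_+^\gamma$ and for $(1-x)_+^{\gamma+1}$. After subtracting a combination of these two functions, we may assume that $g_0$ vanishes to second order at $1$. Then $g\in C^2(0,\infty)$ and $g(x)=\int_0^1(\tau-x)_+g''(\tau)\,d\tau$. Therefore
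$$\sum_kg(\mu_k^2/\mu^2)=\mu^{-2}\int_0^1S(\tau\mu^2)g''(\tau)\,d\tau,\qquad I_dW_d=L_{1,d}\int_0^1\tau^{1+\frac d2}g''(\tau)\,d\tau .$$
Insert \eqref{S}. Since $n\ge1$, the function $\tau^{1+\frac n2}g''(\tau)$ is integrable, and dominated convergence applies.
\end{proof}

For $0<s<1$, the choice $g(x)=(1-x^s)_+^\gamma$ gives the two-term expansion of the usual Riesz means of $(-\Delta)^s$ in Lipschitz sets.

\medskip
\noindent{\it Proof of Theorem \ref{th1}.} Take $F=\ln$, which satisfies \eqref{hyp} with $s=0$, and $\mu=e^{\lambda/2}$. Part (ii) is Theorem \ref{th2}(ii). For (i), apply Lemma \ref{weights} to $g(x)=(\ln\frac1x)_+^\gamma$. In this case $g(\mu_k^2/\mu^2)=(\lambda-\lambda_k)_+^\gamma$ and $I_d=\Gamma(\gamma+1)(2/d)^\gamma$.\hfill$\Box$

\medskip
\noindent{\it Proof of Corollary \ref{cor}.} For $\Re t>\frac N2$, by \eqref{S},
$$Z(t)=t(t+1)\int_{\mu_1^2}^\infty S(E)E^{-t-2}dE=t(t+1)\Big(\frac{L_{1,N}|\Omega|\,\mu_1^{N-2t}}{t-\frac N2}+\int_{\mu_1^2}^\infty\Xi(E)E^{\frac n2-t-1}dE\Big).$$
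The last integral is holomorphic for $\Re t>\frac n2$. Multiplied by $t-\frac n2$, it tends to $\lim_{E\to\infty}\Xi(E)$ as $t\downarrow\frac n2$. Since $(1+\frac d2)L_{1,d}=W_d$, the statements on $Z_1$ follow.

As $K_0<\frac14$, the function $Z$ determines both $|\Omega|$ and $|\pO|$. The statement on balls is then the equality case of the isoperimetric inequality. Under (NP), letting $\lambda$ decrease to $\lambda_k$ in Theorem \ref{th1}(ii) gives $k<W_N|\Omega|e^{N\lambda_k/2}$ for all large $k$.\hfill$\Box$

\begin{thebibliography}{99}\small

\bibitem{BKS} R. Ba\~nuelos, T. Kulczycki, B. Siudeja, On the trace of symmetric stable processes on Lipschitz domains, \emph{J. Funct. Anal.} 257 (2009).

\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{CV} H. Chen, L. V\'eron, The Cauchy problem associated to the logarithmic Laplacian with an application to the fundamental solution, \emph{J. Funct. Anal.} 287 (2024).

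\bibitem{CV2} H. Chen, L. V\'eron, Bounds for eigenvalues of the Dirichlet problem for the logarithmic Laplacian, \emph{Adv. Calc. Var.} 16 (2023).

\bibitem{CW} H. Chen, T. Weth, The Dirichlet problem for the logarithmic Laplacian, \emph{Comm. Partial Differential Equations} 44 (2019).

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin, Ya. G. Sinai, \emph{Ergodic Theory}, Springer, 1982, Chapter 6.

\bibitem{FG} R. L. Frank, L. Geisinger, Refined semiclassical asymptotics for fractional powers of the Laplace operator, \emph{J. Reine Angew. Math.} 712 (2016).

\bibitem{FL} R. L. Frank, S. Larson, Riesz means asymptotics for Dirichlet and Neumann Laplacians on Lipschitz domains, \emph{Invent. Math.} 241 (2025); arXiv:2407.11808.

\bibitem{Fr} L. Friedlander, Some inequalities between Dirichlet and Neumann eigenvalues, \emph{Arch. Rational Mech. Anal.} 116 (1991).

\bibitem{Go} S. Gottwald, Two-term spectral asymptotics for the Dirichlet pseudo-relativistic kinetic energy operator on a bounded domain, arXiv:1706.08808.

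\bibitem{HI} A. Hassell, V. Ivrii, Spectral asymptotics for the semiclassical Dirichlet to Neumann operator, \emph{J. Spectr. Theory} 7 (2017).

\bibitem{Iv1} V. Ivrii, Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary, \emph{Funct. Anal. Appl.} 14 (1980).

\bibitem{Iv2} V. Ivrii, Spectral asymptotics for fractional Laplacians, arXiv:1603.06364.

\bibitem{KL} S. Killick, D. Lee, The fundamental solution of the logarithmic Laplacian is a function in dimensions 1 and 2, arXiv:2611.29345.

\bibitem{Kw} M. Kwa\'snicki, Spectral analysis of subordinate Brownian motions on the half-line, \emph{Studia Math.} 206 (2011).

\bibitem{KW} M. Kwa\'snicki, J. Wszo{\l}a, Dirichlet--Neumann bracketing for nonlocal operators, arXiv:2609.24892.

\bibitem{LW} A. Laptev, T. Weth, Spectral properties of the logarithmic Laplacian, \emph{Anal. Math. Phys.} 11 (2021).

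\bibitem{Lee} D. Lee, Fundamental solutions of the logarithmic Laplacian: an approach via the division problem, arXiv:2506.20121.

\bibitem{Ra} J. Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982.

\bibitem{SV} Yu. Safarov, D. Vassiliev, \emph{The Asymptotic Distribution of Eigenvalues of Partial Differential Operators}, Transl. Math. Monogr. 155, Amer. Math. Soc., 1997.

\bibitem{Zh} C. Zhang, Eigenvalues and eigenfunctions of the fractional Laplacian on the interval, arXiv:2608.23457.

\end{thebibliography}

\end{document}
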